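\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{thm}{10pt}{10pt}{\itshape}{}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmname{#1}}
\newtheoremstyle{txt}{10pt}{10pt}{\normalfont}{}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmname{#1}\thmnote{#3}}
\theoremstyle{thm}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{txt}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{parag}[subsection]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cov}{\mathscr{U}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Golab}{Go{\l}\k{a}b}
\DeclareMathOperator{\Len}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

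\begin{document}

\title[Continua with finite length: short proofs]
{On continua with finite length and \Golab's theorem:\\
short proofs by finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Alberti and
Ottolini on continua: the formula for the length as a supremum of sums of
diameters, and the parametrization by a closed path with degree zero and
multiplicity two. We also prove \Golab's semicontinuity theorem, in a
quantitative form, directly from the definition of Hausdorff measure.
All three results are obtained in arbitrary metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Call \emph{continuum} a nonempty compact connected metric space, and
\emph{length} the Hausdorff measure $\Haus^1$. By a theorem of
\Golab~\cite{Go}, length is lower semicontinuous along sequences of
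continua that converge in the Hausdorff distance. Alberti and
Ottolini~\cite{AO} derived this fact from each of two structure theorems.
The first (\cite{AO}, Theorem~2.5) computes the length of a set from the
diameters of its disjoint subcontinua. The second (\cite{AO},
Theorem~4.4) refines a result of Wa\.zewski~\cite{Wa}: a continuum with
finite length is the image of a closed Lipschitz path that has degree zero
and visits almost every point exactly twice.

The proof of the parametrization theorem in \cite{AO} takes two sections.
The continuum is exhausted by arcs, which calls for the existence of
injective geodesics and for the area formula for paths. The multiplicity
of the limit path is then controlled by a parity theorem, which rests on
an oriented area formula, Vitali's covering lemma and Lebesgue's density
theorem. As for \Golab's theorem, the proofs in \cite{AT} and \cite{PS}
use densities of measures, and the one in \cite{Fa} uses arcwise
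connectedness and trees made of arcs. The most elementary proof known to
us is due to Swanepoel~\cite{Sw}, who shows that on connected sets
$\Haus^1$ equals the Menger--Choquet length, a functional defined through
Steiner trees.\footnote{The result in \cite{Sw} also covers noncompact
sets and weaker notions of convergence, which are not considered here.
For the earlier versions by Frink, Bogn\'ar and Fremlin we rely on the
account given there.}

\medskip
Here we prove the three theorems, in the full generality of \cite{AO},
with none of these tools. We work with finite families of small sets, and
never need to find an arc.

For \emph{semicontinuity} (Theorem~\ref{t-golab}) we take an almost
optimal open cover and merge its small members. The sum of the diameters
does not grow, and so few sets are left that thickening all of them costs
almost nothing. This is the whole proof. The same thickening yields the
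\emph{characterization of length} (Theorem~\ref{t-length}). In that case
the original proof was already short, and the gain is that a finite count
replaces Vitali's lemma.

For the \emph{parametrization} (Theorem~\ref{t-param}) we read off from an
open cover a closed polygon that retraces each of its sides, and we pass
to the limit once. The parity theorem is replaced by the following remark
(Lemma~\ref{l-overlap}), proved with one explicit pair of test functions:
if a path has degree zero, then the piece between times $s$ and $t$
overlaps the rest of the path in a set of length at least
$d(\gamma(s),\gamma(t))$.

\medskip
We have not seen the merging argument or Lemma~\ref{l-overlap} elsewhere.
The other ideas have the following sources. Splitting a set into few small
pieces and thickening them is the plan of Falconer's proof, where the
pieces are subtrees (\cite{Fa}, Lemma~3.17 and Theorem~3.18). Enlarging an
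almost optimal family of continua comes from \cite{AO}, as do the notion
of degree zero, the insertion of back-and-forth excursions, and the final
comparison between length and multiplicity. Limits of doubled polygonal
graphs are a standard way to parametrize continua with a non-sharp
Lipschitz constant (\cite{DS}, Theorem~I.1.8; \cite{Sc}, Appendix). The
sharp bound in Lemma~\ref{l-tour} is in substance one half of the main
theorem of \cite{Sw}, combined with the doubling of a tree.
Lemmas~\ref{l-bump} and~\ref{l-banach} are classical, and we include their
proofs.

Section~\ref{s2} deals with length and its semicontinuity,
Section~\ref{s3} with paths of degree zero, and Section~\ref{s4} with the
parametrization. The last two sections need from Section~\ref{s2} only the
notation and Remark~\ref{r-basic}.

\section{Characterization and semicontinuity of length}
\label{s2}

This section contains Theorems~\ref{t-length} and~\ref{t-golab}. Both come
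from the elementary estimate~\eqref{e-thick}.

\begin{parag}[Notation]
We work in a metric space $(X,d)$. We write $B(x,r)$ for closed balls,
$d_H$ for the Hausdorff distance, and
$A^r:=\{x\in X:\dist(x,A)\le r\}$. For a countable family $\Cov$ of sets
we put
\[
S(\Cov):=\sum_{U\in\Cov}\diam(U)\,.
\]
Thus $\Haus^1_\delta(A)$ is the infimum of $S(\Cov)$ over the countable
covers of $A$ by sets with diameter at most $\delta$, and it increases to
$\Haus^1(A)$ as $\delta\to0$.

An \emph{$\eps$-chain} is a finite sequence of points $x_0,\dots,x_N$ with
$d(x_{i-1},x_i)\le\eps$ for all $i$. Its \emph{steps} are the pairs
$(x_{i-1},x_i)$, and its \emph{length} is $\sum_i d(x_{i-1},x_i)$.
\end{parag}

\begin{remark}
\label{r-basic}
We use the following facts about $\Haus^1$.

\smallskip
(i)~It is a Borel regular outer measure. Hence it is a measure on Borel
sets, and $\Haus^1(\bigcup_n A_n)=\lim_n\Haus^1(A_n)$ for every increasing
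sequence of arbitrary sets (\cite{Fe}, 2.1.5 and 2.10.2).

\smallskip
(ii)~It does not increase under $1$-Lipschitz maps, and on $\R$ it is the
Lebesgue measure. Applying this to the maps $d(\cdot,x)$ with $x\in F$, we
get $\Haus^1(F)\ge\diam(F)$ for every connected set $F$.

\smallskip
(iii)~If $K$ is compact, $\lambda>\Haus^1(K)$ and $\delta>0$, then $K$ has
a finite cover $\Cov$ by nonempty, relatively open subsets with diameter
at most $\delta$ such that $S(\Cov)<\lambda$. Indeed, take a countable
cover with diameters at most $\delta/2$ and $S<\lambda$, replace its
$i$-th member by the open neighbourhood of radius $2^{-i}\theta$ with
$\theta$ small, and use compactness.

\smallskip
(iv)~If $\Cov$ consists of $N<+\infty$ sets with diameter at most $\delta$
and union $A$, then the sets $U^r$ with $U\in\Cov$ cover $A^r$, and so
\begin{equation}
\label{e-thick}
\Haus^1_{\delta+2r}(A^r)\le S(\Cov)+2rN\,.
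\end{equation}
\end{remark}

\begin{parag}[The function $L_\delta$ and the class $\F_m$]
Given $E\subset X$ and $\delta\in(0,+\infty]$, call \emph{admissible} any
finite family of pairwise disjoint continua in $E$ with diameter at most
$\delta$. We denote by $L_\delta(E)$ the supremum of $S$ over the
admissible families. For a positive integer $m$, we write $K\in\F_m$ if
$K\subset X$ is nonempty, compact, and has no more than $m$ connected
components.
\end{parag}

The next two statements are Theorems~2.5 and~2.9 of \cite{AO}.

\begin{theorem}
\label{t-length}
If $E\subset X$ is locally compact and its connected components are
countably many, then $\Haus^1(E)=L_\delta(E)$ for all
$\delta\in(0,+\infty]$.
\end{theorem}

\begin{theorem}
\label{t-golab}
If $K_n,K\in\F_m$ and $d_H(K_n,K)\to0$, then
\[
\Haus^1(K)\le\liminf_{n\to+\infty}\Haus^1(K_n)\,.
\]
\end{theorem}

The latter follows from an inequality about a single set.

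\begin{proposition}
\label{p-golab}
For every $K\in\F_m$ and all $\delta,r>0$,
\begin{equation}
\label{e-golab}
\Haus^1_{4\delta+2r}(K^r)
\le\Big(1+\frac{2r}{\delta}\Big)\Haus^1(K)+2mr\,.
\end{equation}
\end{proposition}

We turn to the proofs, starting with semicontinuity.

\begin{proof}[Proof of Proposition~\ref{p-golab}]
We may assume that $\Haus^1(K)$ is finite. Fix $\lambda>\Haus^1(K)$. Among
the finite covers of $K$ by nonempty, relatively open subsets with
diameter at most $2\delta$ and with $S<\lambda$, choose one with the
fewest members. Call a member \emph{small} if its diameter is at most
$\delta$, and \emph{large} otherwise. There are at most $\lambda/\delta$
large members.

Two small members cannot meet, for otherwise we could replace them by
their union. So a small member that meets no large one is disjoint from
all other members. It is then open and closed in $K$, and contains a
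component of $K$. Hence there are at most $m$ such members.

Merge each of the other small members into one large member that it meets.
The diameter of each resulting set is at most $\delta+2\delta+\delta$, and
also at most the sum of the diameters of its constituents. We now have a
cover of $K$ by at most $m+\lambda/\delta$ sets, with diameter at most
$4\delta$ and with $S<\lambda$. By \eqref{e-thick},
\[
\Haus^1_{4\delta+2r}(K^r)\le\lambda+2r(m+\lambda/\delta)\,,
\]
and we let $\lambda\to\Haus^1(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-golab}]
Let $0<r\le\delta$. Since $K\subset(K_n)^r$ for large $n$, inequality
\eqref{e-golab} for $K_n$ gives
\[
\Haus^1_{6\delta}(K)
\le\Big(1+\frac{2r}{\delta}\Big)\liminf_{n\to+\infty}\Haus^1(K_n)+2mr\,.
\]
Let first $r\to0$ and then $\delta\to0$.
\end{proof}

For Theorem~\ref{t-length} we need a supply of small continua. It comes
from a form of the boundary bumping theorem (see \cite{Na}, Chapter~V).

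\begin{lemma}
\label{l-bump}
Let $C$ be connected, $x\in C$ and $r>0$. If $B:=C\cap B(x,r)$ is compact
and different from $C$, then $B$ contains a continuum with diameter at
least $r$.
\end{lemma}

\begin{proof}
Let $F_n$ be the set of points joined to $x$ by a $1/n$-chain in $B$. It
contains $B\cap B(y,1/n)$ for every $y\in F_n$, so it is closed in $B$,
hence compact. As $C$ is connected and $F_n\ne C$, the set $F_n$ is not
open in $C$, and therefore some $y\in F_n$ has $d(x,y)>r-1/n$. The sets
$F_n$ decrease, so their intersection $F$ is compact and contains $x$ and
a point at distance $r$ from $x$.

Suppose that $F=P\cup Q$ with $P,Q$ nonempty, compact, and at distance
$3\eta>0$. For large $n$ we have $F_n\subset P^\eta\cup Q^\eta$ and
$1/n<\eta$, so no $1/n$-chain in $F_n$ leads from $P$ to $Q$. But any two
points of $F_n$ are joined by such a chain, through $x$. Thus $F$ is
connected.
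\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-length}]
Remark~\ref{r-basic}(i) and (ii) give $L_\delta(E)\le\Haus^1(E)$.

For $\rho>0$, let $E_\rho$ be the set of all $x\in E$ whose component $C$
is such that $C\cap B(x,\rho)$ is compact and different from $C$. These
sets increase as $\rho$ decreases. Since $E$ is locally compact and its
components are closed in $E$, the union of the $E_\rho$ omits only the
one-point components, which are countably many. Hence
$\Haus^1(E_\rho)\to\Haus^1(E)$ as $\rho\to0$. As $L_\delta(E)$ is
nondecreasing in $\delta$, it is enough to show that
\begin{equation}
\label{e-length}
\Haus^1_{2\delta}(E_\rho)\le L_\delta(E)
\quad\text{for all $\rho,\delta\in(0,+\infty)$.}
\end{equation}

Assume that $L:=L_\delta(E)$ is finite. Given $\eps>0$, take an admissible
family with $S>L-\eps$, and let $k$ be the number of its members. Given
$0<r\le\min\{\rho,\delta/2\}$, add to it continua with diameter at least
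$r$, one at a time, for as long as it can be kept admissible. This stops
after at most $\eps/r$ additions. Let $A$ be the union of the final
family.

Every ball $B(x,r)$ with $x\in E_\rho$ meets $A$, or else
Lemma~\ref{l-bump} would provide one more continuum to add. Thus
$E_\rho\subset A^r$, and \eqref{e-thick} gives
\[
\Haus^1_{2\delta}(E_\rho)\le L+2r(k+\eps/r)=L+2rk+2\eps\,.
\]
Letting $r\to0$ and then $\eps\to0$, we get \eqref{e-length}.
\end{proof}

\section{Basic properties of paths with degree zero}
\label{s3}

All we need to know about paths is Proposition~\ref{p-twice}. The
definitions are those of \cite{AO}.

\begin{parag}[Paths]
Let $I:=[0,1]$. A \emph{path} is a continuous map $\gamma:I\to X$, and it
is \emph{closed} if $\gamma(0)=\gamma(1)$. Its \emph{multiplicity} is
$m_\gamma(x):=\#\gamma^{-1}(x)\in[0,+\infty]$. For a closed interval
$J\subset I$, $\Len(\gamma,J)$ is the supremum of
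$\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$ over all $t_0<\dots<t_N$ in $J$.
It is additive on adjacent intervals, and we set
$\Len(\gamma):=\Len(\gamma,I)$. The path has \emph{constant speed} $c$ if
$\Len(\gamma,[s,t])=c\,(t-s)$ whenever $s<t$.
\end{parag}

\begin{parag}[Degree zero]
A Lipschitz path $\gamma$ has \emph{degree zero} if
\[
\int_\gamma f\,dg:=\int_0^1(f\circ\gamma)\,(g\circ\gamma)'\,dt=0
\quad\text{for all Lipschitz $f,g:X\to\R$.}
\]
\end{parag}

\begin{proposition}
\label{p-twice}
If $\gamma$ is a Lipschitz path with degree zero, then $m_\gamma\ge2$ at
$\Haus^1$-almost every point of $\gamma(I)$, and
$\Len(\gamma)=\int_X m_\gamma\,d\Haus^1$.
\end{proposition}

The proof compares two estimates. The first one is the easy half of the
area formula, obtained by Banach's indicatrix argument~\cite{Ba}.

\begin{lemma}
\label{l-banach}
For every path $\gamma$, the function $m_\gamma$ is Borel and
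$\int_X m_\gamma\,d\Haus^1\le\Len(\gamma)$.
\end{lemma}

\begin{proof}
Cutting a closed interval $J$ into short intervals $J_i$, we cover
$\gamma(J)$ by sets $\gamma(J_i)$ that are as small as we like and satisfy
$\diam(\gamma(J_i))\le\Len(\gamma,J_i)$. Hence
$\Haus^1(\gamma(J))\le\Len(\gamma,J)$.

Now split $I$ into $2^n$ disjoint dyadic intervals $J$, all half-open
except the last. The sets $\gamma(J)$ are $\sigma$-compact, so the
function $\sum_J 1_{\gamma(J)}$ is Borel, and its integral is at most
$\Len(\gamma)$. These functions increase to $m_\gamma$ as $n\to+\infty$,
and we conclude by monotone convergence.
\end{proof}

\begin{lemma}
\label{l-overlap}
Let $\gamma$ be a Lipschitz path with degree zero, and let
$0\le s<t\le1$. Then the sets $A:=\gamma([s,t])$ and
$A':=\gamma([0,s]\cup[t,1])$ satisfy
\[
\Haus^1(A\cap A')\ge d(\gamma(s),\gamma(t))\,.
\]
\end{lemma}

\begin{proof}
Put $h:=d(\cdot,\gamma(s))$ and $\ell:=h(\gamma(t))$. By
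Remark~\ref{r-basic}(ii) it is enough to show that the compact set
$h(A\cap A')$ contains $(0,\ell)$. If it does not, then it misses an
interval $[a,b]$ with $0<a<b<\ell$.

Let $Z:=h^{-1}([a,b])$. The compact sets $A\cap Z$ and $A'\cap Z$ are
disjoint, so there is a Lipschitz function $f$ equal to $1$ on the first
and to $0$ on the second. Let $g:=\min\{\max\{h,a\},b\}$. Outside the
closed set $\gamma^{-1}(Z)$ the function $g\circ\gamma$ is locally
constant, while on that set $f\circ\gamma=1_{[s,t]}$. Therefore
\[
\int_\gamma f\,dg=\int_s^t(g\circ\gamma)'
=g(\gamma(t))-g(\gamma(s))=b-a>0\,,
\]
which is impossible for a path with degree zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-twice}]
Let $D:=\{m_\gamma\ge2\}$. In Lemma~\ref{l-overlap}, each point of
$A\cap A'$ other than $\gamma(s)$ and $\gamma(t)$ has a preimage inside
$(s,t)$ and one outside, so it belongs to $D\cap\gamma((s,t))$. Hence, for
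all $t_0<\dots<t_N$ in $I$,
\[
\sum_i d(\gamma(t_{i-1}),\gamma(t_i))
\le\sum_i\Haus^1\big(D\cap\gamma((t_{i-1},t_i))\big)
\le\int_D m_\gamma\,d\Haus^1\,.
\]
Taking the supremum and using Lemma~\ref{l-banach}, we get
\[
\Len(\gamma)\le\int_D m_\gamma\,d\Haus^1
\le\int_X m_\gamma\,d\Haus^1\le\Len(\gamma)<+\infty\,.
\]
So these four quantities coincide, and the set $\{m_\gamma=1\}$ is
$\Haus^1$-null.
\end{proof}

\section{Parametrizations of continua}
\label{s4}

We can now prove Theorem~4.4 of \cite{AO}.

\begin{theorem}
\label{t-param}
Every continuum $X$ with $L:=\Haus^1(X)<+\infty$ admits a path
$\gamma:I\to X$ such that
\begin{itemize}
\item[(i)] $\gamma$ is a closed Lipschitz path with degree zero, and
$\gamma(I)=X$;
\item[(ii)] $m_\gamma=2$ at $\Haus^1$-almost every point of $X$, and
$\Len(\gamma)=2L$;
\item[(iii)] $\gamma$ has constant speed $2L$.
\end{itemize}
\end{theorem}

We first build a discrete version of $\gamma$.

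\begin{parag}[Tours]
A \emph{tour} is a chain that ends where it starts, and in which every
step $(x,y)$ occurs as many times as $(y,x)$. A single point is a tour. A
tour remains a tour if one of its entries $y_0$ is replaced by an
excursion
\begin{equation}
\label{e-exc}
y_0,\,y_1,\,\dots,\,y_{q-1},\,y_q,\,y_{q-1},\,\dots,\,y_1,\,y_0\,.
\end{equation}
\end{parag}

\begin{lemma}
\label{l-tour}
Let $X$ and $L$ be as in Theorem~\ref{t-param}, and let $\eps>0$. There is
a tour in $X$ that is an $\eps$-chain, comes within distance $\eps$ of
every point of $X$, and has length at most $2L+\eps$.
\end{lemma}

\begin{proof}
Choose $p_0,\dots,p_k\in X$ so that the balls $B(p_j,\eps)$ cover $X$, and
put $\eta:=\eps/(2k+2)$. By Remark~\ref{r-basic}(iii), $X$ has a finite
open cover $\Cov$ with diameters at most $\eta$ and $S(\Cov)<L+\eta$. We
start from the tour consisting of $p_0$ alone, and insert
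$p_1,\dots,p_k$ in turn, as follows.

Since $X$ is connected, there are $U_1,\dots,U_q\in\Cov$ such that $U_1$
contains a point $y_0$ of the current tour, $U_q$ contains $p_j$, and
consecutive sets meet.\footnote{The members of $\Cov$ that can be reached
from the tour in this way, and those that cannot, have disjoint open
unions. So the first union is all of $X$.}
Take $q$ minimal. Then the sets $U_i$ are distinct, and $U_2,\dots,U_q$
contain no point of the current tour. Pick $y_i\in U_i\cap U_{i+1}$ for
$0<i<q$, put $y_q:=p_j$, and insert the excursion \eqref{e-exc}. As
$y_{i-1},y_i\in U_i$, the new steps have length at most $\eta$, and the
length of the tour grows by at most
\[
2\eta+2\sum_{i=2}^q\diam(U_i)\,.
\]
From now on each of $U_2,\dots,U_q$ contains a point of the tour, so no
member of $\Cov$ appears in two of these sums. The final length is thus at
most $2k\eta+2S(\Cov)\le2L+\eps$.
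\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-param}]
We regard $X$ as a subset of the Banach space $C(X)$, by means of the
isometry $x\mapsto d(x,\cdot)$.

\medskip
\emph{Step~1: definition of $\gamma$.}
Take the tour of Lemma~\ref{l-tour} with $\eps=1/n$, join consecutive
points by segments, and let $\gamma_n:I\to C(X)$ run through this polygon
at constant speed. Then $\gamma_n$ is closed,
\[
\Lip(\gamma_n)\le2L+1/n
\qquad\text{and}\qquad
d_H(\gamma_n(I),X)\le1/n\,.
\]
All these paths lie in the compact set
$\{(1-t)x+ty: x,y\in X,\ t\in I\}$. By the Arzel\`a--Ascoli theorem, a
subsequence converges uniformly to a closed path $\gamma$ with
$\Lip(\gamma)\le2L$ and $\gamma(I)=X$.

\medskip
\emph{Step~2: $\gamma$ has degree zero.}
Let $f,g:X\to\R$ be Lipschitz, and extend them to Lipschitz functions on
$C(X)$.\footnote{By McShane's formula
$z\mapsto\min_{x\in X}\{f(x)+\Lip(f)\,\|z-x\|\}$.}
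The integral of $f\,dg$ along a segment changes sign when the segment is
reversed, so $\int_{\gamma_n}f\,dg=0$ by the definition of tour. Put
$u:=f\circ\gamma$, $v:=g\circ\gamma$, $u_n:=f\circ\gamma_n$ and
$v_n:=g\circ\gamma_n$. We integrate by parts, with no boundary terms
because the paths are closed:
\[
\int_\gamma f\,dg=\int_0^1(uv'-u_nv_n')
=\int_0^1(u-u_n)\,v_n'-\int_0^1u'\,(v-v_n)\,.
\]
Along the subsequence, $u_n\to u$ and $v_n\to v$ uniformly, while $u'$ and
$v_n'$ are uniformly bounded. Hence $\int_\gamma f\,dg=0$, and (i) holds.

\medskip
\emph{Step~3: multiplicity and speed.}
By Proposition~\ref{p-twice} we have $m_\gamma\ge2$ almost everywhere on
$X$, and
\[
2L\le\int_X m_\gamma\,d\Haus^1=\Len(\gamma)\le\Lip(\gamma)\le2L\,.
\]
Equality holds throughout, which gives (ii). Finally, for $s<t$ the
lengths of $\gamma$ on $[0,s]$, $[s,t]$ and $[t,1]$ are at most $2Ls$,
$2L(t-s)$ and $2L(1-t)$. They add up to $2L$, so each bound is attained,
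and (iii) follows.
\end{proof}

\end{document}
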